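\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Dr}{\mathcal{L}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\KL}[2]{\mathcal{D}_{\mathrm{KL}}(#1\,\|\,#2)}
\DeclareMathOperator{\Hel}{Hel}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}

\title{Domain Sparsification for Log-Concave Polynomials:\\ The $k\log k$ Threshold and Nearly Optimal Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a distribution on $k$-subsets of $[n]$ with a log-concave generating polynomial, and suppose we know overestimates of its marginals that sum to $K$. Anari and Derezi\'nski sample from $\mu$ by repeatedly adding $t$ random elements to the current set and resampling inside the union. Their analysis needs $t\simeq k^2$, and nearly linear $t$ was previously known to suffice only for strongly Rayleigh distributions. We show that $t=O(K\log K)$ suffices for every log-concave generating polynomial: the chain then mixes in $O(\log^2K)$ steps from any starting set. The logarithm in $t$ is necessary. Even with exact marginals, the chain can need $\Omega(\sqrt k)$ steps when $t=O(k)$, and $k^{\Omega(1)}$ steps when $t$ is a small multiple of $k\log k$. The main new ingredient is a localization process in which an adaptive external field keeps all marginals small.

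As a consequence, a sample costs $\widetilde O(kK)$ evaluations of $\mu$, independently of $n$, and we prove that $\Omega(kK)$ are needed. In isotropic position this replaces the previous $\widetilde O(k^3)$ by $\widetilde\Theta(k^2)$. A random basis of any matroid costs $\widetilde O(K)$ independence queries.
\end{abstract}

\section{Introduction}\label{sec:intro}

Algorithms for continuous log-concave sampling usually first bring the density into isotropic position and then run a random walk, and much effort has gone into determining how fast the second phase can be. Anari and Derezi\'nski \cite{AD20} proposed a discrete version of this program, in which a distribution over sets is isotropic if all of its marginals are equal. In this paper we determine the query complexity of the second phase, up to logarithmic factors, for the whole class of distributions they considered.

Let $\mu:\binom{[n]}{k}\to\R_{\geq0}$ be a distribution that we can evaluate up to a normalizing constant. We call $\mu$ \emph{log-concave} if its generating polynomial
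\[ g_\mu(z):=\sum_S\mu(S)\prod_{i\in S}z_i \]
is log-concave on $\R^n_{\geq0}$. Examples include strongly Rayleigh distributions and uniform distributions over matroid bases \cite{AOV18,BH20}. Given one set in the support, the down-up walk samples from such a $\mu$ with $O(nk\log(k/\epsilon))$ evaluations \cite{ALOV19,CGM19,ALOVV21}.

The dependence on $n$ disappears once the marginals are roughly known. Call a probability distribution $p$ on $[n]$ a \emph{$K$-overestimate} for $\mu$ if
\[ K\cdot p(i)\geq\Prob_{S\sim\mu}[i\in S]\qquad\text{for all }i\in[n]. \]
Necessarily $K\geq k$, and we assume $K\geq2$. In isotropic position the uniform distribution is a $k$-overestimate. The Markov chain $\Mc^t_{\mu,p}$ of \cite{AD20} adds $t$ i.i.d.\ samples from $p$ to the current set, and then draws the next set from among these $t+k$ elements, according to $\mu$ reweighted by $1/p$ (see Section~\ref{sec:mixing}). The main theorem of \cite{AD20} uses this chain with $K=k+O(1)$ and $t\simeq k^2$, at a cost of $\widetilde O(k^3)$ evaluations per sample. Anari, Liu, and Vuong \cite{ALV22} later reduced the domain size to $O(K)$, but only for strongly Rayleigh distributions. This leaves two questions:
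\begin{quote}
How small can $t$ be for a general log-concave $\mu$? How many evaluations of $\mu$ does one sample require?
\end{quote}

Our main result gives upper bounds for both.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that the following holds. Let $\mu$ be a log-concave distribution on $\binom{[n]}{k}$, let $p$ be a $K$-overestimate, and let $0<\epsilon\leq1/2$. If $t\geq CK\log K$, then
\[ \tmix(\Mc^t_{\mu,p},\epsilon)\leq C\log^2K\cdot\log(1/\epsilon). \]
Given any $S_0\in\supp(\mu)$ and the ability to evaluate and sample from $p$, one can sample within total variation distance $\epsilon$ of $\mu$ using $O(kK\log^5(K/\epsilon))$ evaluations of $\mu$ and $\poly(K,\log(1/\epsilon))$ time.
\end{theorem}

In view of \cite{ALV22}, it is natural to expect that $t=O(K)$ already gives polylogarithmic mixing time. This is false.

\begin{theorem}\label{thm:threshold}
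For every sufficiently large even $k$ and every $K\geq k$, there are a log-concave distribution $\mu$ on $k$-sets and a $K$-overestimate $p$ such that, for all $t\geq1$,
\[ \tmix(\Mc^t_{\mu,p},1/4)=\Omega\big(\sqrt k\cdot4^{-t/K}\big). \]
\end{theorem}

So for $K\leq\poly(k)$, the smallest $t$ that guarantees polylogarithmic mixing time is $\Theta(K\log k)$. In the setting of \cite{AD20} it is $\Theta(k\log k)$. Theorem~\ref{thm:threshold} is about this particular chain. The number of evaluations in Theorem~\ref{thm:main} is nearly optimal among all algorithms.

\begin{theorem}\label{thm:queries}
Let $k$ be sufficiently large and $K\geq k$. Any algorithm that solves the sampling problem of Theorem~\ref{thm:main} with $\epsilon=1/4$ makes $\Omega(kK)$ evaluations in the worst case, even if $p$ is uniform and $\mu$ is uniform over the bases of a matroid.
\end{theorem}

An independence oracle is stronger than an evaluation oracle, and it saves another factor of $k$.

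\begin{corollary}\label{cor:matroid}
Let $\mu(S)\propto\prod_{i\in S}\lambda_i$ on the bases of a matroid, with known weights $\lambda_i>0$. Given one basis and a $K$-overestimate, one can sample within total variation distance $\epsilon$ of $\mu$ using $O(K\log^6(K/\epsilon))$ independence queries.
\end{corollary}

For $K=O(k)$ this too is optimal up to logarithmic factors (Section~\ref{sec:lower}). An overestimate with $K=k+O(1)$ can be computed once in time $n\poly(k,\log n)$ \cite{AD20}. We do not know whether the $\log^2K$ in Theorem~\ref{thm:main} is necessary, and we have not optimized the logarithms in the query bounds.

\subsection{Related Work}

Sampling through a small random subset of the ground set originated in work on determinantal point processes \cite{Der19,DCV19}, and \cite{AD20} extended it to log-concave polynomials. Anari, Derezi\'nski, Vuong, and Yang \cite{ADVY22} named the technique domain sparsification and showed that constant-factor marginal estimates suffice. They also obtained domains of size $n^{1-\alpha}\poly(k)$ for $(1/\alpha)$-entropically independent distributions; see \cite{Ana26} for recent improvements of $\alpha$ in applications. For log-concave polynomials these results do not go below $t\simeq k^2$.

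The closest work is \cite{ALV22}. For strongly Rayleigh $\mu$, it reduces sampling to $\poly\log n$ problems on domains of size $O(K)$. We follow its plan of deleting elements at random and showing that little entropy is lost while the marginals remain small. That proof uses negative correlation, as well as closure of the strongly Rayleigh property under complementation. Log-concave distributions have neither property in general.

The deletion process is the negative-fields localization of Chen and Eldan \cite{CE22}, applied to the complement of the sample; it corresponds to the field dynamics of \cite{CFYZ21}. Steering a localization process adaptively and monitoring it with a power-sum potential are ideas from work on the KLS conjecture \cite{Eld13,LV17}. For matroids, walks on the dual were used to obtain samplers with cost nearly linear in $n$ in \cite{ALOVV21,CGZZ24}.

\subsection{Techniques}

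Let the current set $S$ have an arbitrary law $\nu$, and delete the elements outside $S$ in random order. We would like the marginals of $\mu$, restricted to the surviving elements, to stay small. Without negative correlation, an adversarial $S$ may inflate some of them, and we do not try to rule this out.

Instead we run a second copy of $\mu$, used only in the analysis, in which an external field damps each element whose marginal approaches a threshold. The damping follows the gradient of a potential function. It therefore decreases the potential whatever the signs of the correlations are, and the damped marginals stay small with high probability for every $\nu$. Log-concavity then shows that the gap between the two copies is a small multiple of the distance between the damped marginals and those of $\nu$, so the gap can be absorbed. Each element has its own threshold, which stops growing when the element is likely to be in $S$. This last choice is what gives a single logarithm in $t$.

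\section{Preliminaries}\label{sec:prelims}

Logarithms are natural unless a base is shown, and constants in $O(\cdot)$ and $\Omega(\cdot)$ are universal. For $X\subseteq[n]$ let $Z_\mu(X):=\sum_{S\subseteq X}\mu(S)$, and let $\mu_X$ be $\mu$ conditioned on $S\subseteq X$. For a sequence $\sigma$ and an index set $I$, write $\sigma_I:=\{\sigma_j:j\in I\}$. For $a,b\in\R^n_{\geq0}$ let
\[ \Hel(a,b):=\sum_x(\sqrt{a_x}-\sqrt{b_x})^2. \]

\subsection{Markov Chains}

We write $\tmix(P,\epsilon)$ for the number of steps after which $P$ is within total variation distance $\epsilon$ of its stationary distribution from every start in the support. We use two standard facts \cite{LP17}. First,
\begin{equation}\label{eq:boost}
\tmix(P,\epsilon)\leq\lceil\log_2(1/\epsilon)\rceil\,\tmix(P,1/4).
\end{equation}
Second, a reversible chain with spectral gap $\delta$ has $\tmix(P,1/4)\geq(1/\delta-1)\log2$.

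\subsection{Log-Concave Polynomials}

Substituting nonnegative linear forms for the variables preserves log-concavity. In particular, restrictions and external fields preserve it. If $\mu$ is log-concave with marginal vector $b$, then $\log g_\mu$ lies below its tangent at $\one$:
\begin{equation}\label{eq:tangent}
g_\mu(z)\leq\exp(\langle b,z\rangle-k)\qquad\text{for all }z\in\R^n_{\geq0}.
\end{equation}
The next lemma is a weak form of entropic independence \cite{CGM19,AD20,AJKPV22}.

\begin{lemma}\label{lem:hel}
If $\mu$ is log-concave with marginals $b$, and $\nu$ is a distribution on $\supp(\mu)$ with marginals $a$, then $\Hel(a,b)\leq\KL{\nu}{\mu}$.
\end{lemma}
\begin{proof}
Put $z_x=a_x/b_x$, ignoring coordinates with $b_x=0$. The variational formula for KL-divergence gives $\KL{\nu}{\mu}\geq\sum_xa_x\log z_x-\log g_\mu(z)$, and $g_\mu(z)\leq1$ by \eqref{eq:tangent}. Now use $a_x\log z_x\geq2a_x-2\sqrt{a_xb_x}$ and $\sum_xa_x=\sum_xb_x$.
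\end{proof}

\begin{lemma}\label{lem:cov}
Let $\pi$ be log-concave with marginals $q$, and let $\Gamma$ be the covariance matrix of $\one_S$ for $S\sim\pi$. Then $\Gamma\one=0$ and $0\preceq\Gamma\preceq\diag(q)$. Moreover, $|\Gamma_{xy}|\leq q_xq_y$ for $x\neq y$, and
\[ \sum_{x\neq y}\Gamma_{xy}^2\leq q_y^2\cdot\max_xq_x\qquad\text{for every }y. \]
\end{lemma}
\begin{proof}
We have $\Gamma\one=0$ because $|S|$ is constant. The matrix $M:=\diag(q)-\Gamma$ equals $-\nabla^2\log g_\pi(\one)$, so $0\preceq M\preceq\diag(q)$. Its diagonal entries are $q_x^2$, which gives $|M_{xy}|\leq q_xq_y$. The last claim follows from the $(y,y)$ entry of $M^2\preceq(\max_xq_x)M$.
\end{proof}

For Theorem~\ref{thm:threshold} we need a criterion for log-concavity.

\begin{theorem}[{\cite[Theorems 2.25 and 2.30]{BH20}}]\label{thm:criterion}
Suppose $\mu(S)>0$ for all $S\in\binom{[n]}{k}$. Suppose also that for each $J\in\binom{[n]}{k-2}$, the matrix $(\mu(J\cup\{x,y\}))_{x,y\notin J}$, with zero diagonal, has at most one positive eigenvalue. Then $\mu$ is log-concave.
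\end{theorem}

\subsection{Down-Up and Up-Down Walks}

The \emph{down-up walk} removes a uniformly random element from the current set and then adds one element, with probability proportional to the value of $\mu$ on the result.

\begin{theorem}[\cite{ALOVV21}]\label{thm:downup}
For a log-concave distribution on $k$-sets, the down-up walk has mixing time $O(k\log(k/\epsilon))$.
\end{theorem}

The \emph{up-down walk} $P_t$ moves from $S$ to a uniformly random superset $Y$ of size $k+t$, and then to a sample from $\mu_Y$.

\section{Fast Mixing via Isotropy}\label{sec:mixing}

In this section we prove the mixing bound of Theorem~\ref{thm:main}, assuming one entropy inequality. Elements with $p(i)=0$ have marginal zero, so we discard them. For a finite sequence $\sigma$ of elements of $[n]$, define a distribution on $k$-sets of indices by
\[ \mu_{\sigma,p}(I)\propto\mu(\sigma_I)\prod_{j\in I}p(\sigma_j)^{-1}, \]
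where $\mu(\sigma_I)=0$ if $|\sigma_I|<k$. Its generating polynomial is obtained from $g_\mu$ by the substitution $z_i\mapsto\sum_{j:\sigma_j=i}z_j/p(i)$, so it is log-concave. One step of $\Mc^t_{\mu,p}$ from $S_0$ is as follows.
\begin{enumerate}
\item Draw $t$ independent samples from $p$.
\item List them together with the elements of $S_0$, in uniformly random order, as a sequence $\sigma$.
\item Draw $I\sim\mu_{\sigma,p}$ and move to $S_1=\sigma_I$.
\end{enumerate}
If $S_0\sim\mu$, then by Bayes' rule the positions of $S_0$ in $\sigma$ have conditional law $\mu_{\sigma,p}$. Thus $S_0$ and $S_1$ are i.i.d.\ given $\sigma$, and the chain is reversible with respect to $\mu$.

\subsection{Entropy Conservation Property}

The following lemma says that a small random superset of $S$ leaves a noticeable part of the relative entropy unrevealed. We prove it in Section~\ref{sec:damping}.

\begin{lemma}\label{lem:key}
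Let $n$ be sufficiently large, and put $r:=\lceil20\log_2n\rceil$ and $\theta:=10^{-4}/r$. Let $\mu$ be log-concave on $\binom{[n]}{k}$ with all marginals at most $\alpha<\theta$, and let $\nu$ be a distribution on $\supp(\mu)$. Draw $S\sim\nu$, and form $X\supseteq S$ by including each other element independently with probability $\alpha/\theta$.
\begin{enumerate}
\item[(i)] With probability at least $1-1/n$ we have $Z_\mu(X)\geq e^{-n^3}$.
\item[(ii)] If $\nu\leq e^{n^3}\mu$ pointwise, then
$\KL{\nu}{\mu}\leq O(\log n)\cdot\big(\E\,\KL{\nu_X}{\mu_X}+n^{-4}\big)$.
\end{enumerate}
\end{lemma}

It implies fast mixing in approximately isotropic position.

\begin{proposition}\label{prop:isotropic}
There is a universal constant $C'$ such that the following holds for $n\geq C'$. Let $\mu$ be log-concave on $\binom{[n]}{k}$ with all marginals at most $\alpha$, and let $C'\alpha n\log n\leq t\leq n-k$. Then $\tmix(P_t,3/n)=O(\log^2n)$.
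\end{proposition}
\begin{proof}
Put $\gamma=\alpha/\theta$. For $C'$ large we have $t\geq2\gamma n$, and hence $\gamma<1$. Define a chain $P'$ as follows: form $X$ as in Lemma~\ref{lem:key}, pad it with uniformly random elements to a set $Y$ of size $\max\{|X|,k+t\}$, and sample from $\mu_Y$. Conditioned on $|X|\leq k+t$, this is a step of $P_t$. Since $\alpha\geq k/n$, we have $\gamma n\geq1/\theta$, and a Chernoff bound gives $\Prob[|X|>k+t]\leq e^{-\gamma n/3}\leq n^{-2}$. So $O(\log^2n)$ steps of $P_t$ and $P'$ can be coupled to agree with probability at least $1-1/n$.

The probability of a given $X$ is the same for all $S\subseteq X$, and likewise for $Y$. Hence the conditional law of $S\sim\nu$ given $X$ is $\nu_X$, and $\mu$ is stationary for $P'$. The next state depends on $S$ only through $X$. By data processing and the chain rule,
\[ \KL{\nu P'}{\mu}\leq\KL{\nu}{\mu}-\E\,\KL{\nu_X}{\mu_X}. \]
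If $\nu\leq e^{n^3}\mu$, Lemma~\ref{lem:key}(ii) bounds the right-hand side by $(1-\Omega(1/\log n))\KL{\nu}{\mu}+n^{-4}$. The condition $\nu\leq e^{n^3}\mu$ is preserved by $P'$ and implies $\KL{\nu}{\mu}\leq n^3$. From such a $\nu$, the divergence is therefore at most $n^{-3}$ after $O(\log^2n)$ steps. By Pinsker's inequality the total variation distance is then at most $1/n$.

Finally, start $P'$ from any set in the support. By Lemma~\ref{lem:key}(i), the first step has $Z_\mu(Y)\geq e^{-n^3}$, and so $\mu_Y\leq e^{n^3}\mu$, with probability at least $1-1/n$. Conditioned on this event, the preceding paragraph applies to the law of the next state.
\end{proof}

\subsection{Coupling Argument}

To handle a general $p$ and remove the dependence on $n$, we couple $\Mc^t_{\mu,p}$ with an up-down walk on a large pool of samples from $p$. The pool exists only in the analysis. Part (ii) below is a version of the one-step mixing bounds of \cite{AD20,ADVY22}.

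\begin{lemma}\label{lem:pool}
Let $\mu$ be log-concave, let $p$ be a $K$-overestimate, and let $N\geq K^2$. Let $\sigma$ consist of a fixed $S_0\in\supp(\mu)$ followed by $N$ independent samples from $p$.
\begin{enumerate}
\item[(i)] With probability $1-O(K/\sqrt N)$, all marginals of $\mu_{\sigma,p}$ are at most $2K/N$.
\item[(ii)] If $I\sim\mu_{\sigma,p}$, then the unconditional law of $\sigma_I$ is within total variation distance $O(K/\sqrt N)$ of $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b$ be the marginal vector of $\mu$, and write $g=g_\mu$ and $\delta=K^2/N$. Put
\[ y_i:=\frac{|\{j:\sigma_j=i\}|}{Np(i)},\qquad\ell:=\langle b,y\rangle-k. \]
The set $S_0$ contributes at most $kK/N\leq\delta$ to $\langle b,y\rangle$. Each sample contributes an independent variable in $[0,K/N]$ with mean $k/N$. Therefore $\E|\ell|=O(\sqrt\delta)$. Using $e^v\leq1+v+v^2$ on $[0,1]$, we also get $\E e^\ell\leq e^{2\delta}$. For each $k$-set $S$, counting only the samples gives
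\begin{equation}\label{eq:pool}
\E\prod_{i\in S}y_i\geq\frac{N(N-1)\cdots(N-k+1)}{N^k}\geq1-\delta.
\end{equation}
So $\E g(y)\geq1-\delta$, while $g(y)\leq e^\ell$ by \eqref{eq:tangent}. It follows that $\E|e^\ell-g(y)|=O(\delta)$. Since $|e^\ell-1|\leq e^\ell-1+2|\ell|$, we conclude that $\E|g(y)-1|=O(\sqrt\delta)$.

By Markov's inequality, both $|\ell|$ and $|g(y)-1|$ are at most $1/100$ with probability $1-O(\sqrt\delta)$. The polynomial $g$ is affine in each variable, so for $b_i>0$, \eqref{eq:tangent} gives
\[ g(y)+\partial_ig(y)/b_i=g(y+e_i/b_i)\leq e^{\ell+1}. \]
On the event above this yields $\partial_ig(y)/g(y)\leq2b_i$, which is also true when $b_i=0$. An index $j$ with $\sigma_j=i$ has marginal $\partial_ig(y)/(Np(i)g(y))\leq2K/N$. This proves (i).

The law of $\sigma_I$ is $S\mapsto\E[\mu(S)\prod_{i\in S}y_i/g(y)]$. Its $\ell_1$ distance from the measure $S\mapsto\E[\mu(S)\prod_{i\in S}y_i]$ is at most $\E|g(y)-1|$. The latter measure dominates $(1-\delta)\mu$ by \eqref{eq:pool} and has total mass at most $e^{2\delta}$. This proves (ii).
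\end{proof}

\begin{proof}[Proof of the mixing bound in Theorem~\ref{thm:main}]
Fix $S_0$, let $N=t^3$, and draw $\sigma$ as in Lemma~\ref{lem:pool}. Run the up-down walk $P_t$ for $\mu_{\sigma,p}$, on the ground set $[N+k]$, from $I_0=[k]$. If $C$ is large, then $t\geq CK\log K$ implies
\[ t\geq C'\cdot\frac{2K}{N}(N+k)\log(N+k). \]
By Proposition~\ref{prop:isotropic} and Lemma~\ref{lem:pool}, after $m=O(\log^2t)$ steps the law of $\sigma_{I_m}$ is within $O(K/\sqrt N)$ of $\mu$.

Call an index \emph{used} if it lies in $[k]$ or was added in an earlier step. The probability that any of the $m$ steps adds a used index is at most $mt(mt+k)/N=O(m^2/t)$. Given the history of the walk and the entries at used indices, the other entries of $\sigma$ are i.i.d.\ from $p$. So a step that adds only unused indices acts on $\sigma_{I}$ exactly as a step of $\Mc^t_{\mu,p}$. Consequently, $m$ steps of $\Mc^t_{\mu,p}$ from $S_0$ come within $O(K/\sqrt N+m^2/t)$ of $\mu$. This is at most $1/4$ for $C$ large.

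If $t=O(K^2)$, then $m=O(\log^2K)$. If $t$ exceeds a large constant times $K^2$, one step suffices by Lemma~\ref{lem:pool}(ii) with $N=t$. Now apply \eqref{eq:boost}.
\end{proof}

\section{Damped Localization}\label{sec:damping}

In this section we prove Lemma~\ref{lem:key}, and we keep its notation. Put
\[ U:=\log(\theta/\alpha),\qquad\alpha_u:=\alpha e^u,\qquad\eta:=n^{-19}. \]
Since $\alpha\geq k/n$, we have $U\leq r$. Also $\alpha_u\leq\theta$ for $u\in[0,U]$.

\subsection{The Damped Process}

Draw $S\sim\nu$, and delete each element outside $S$ at an independent exponential time of rate $1$. Let $X_u$ be the set of elements present at time $u$, so that $X_U$ is distributed as $X$. Let $\mathcal F_u$ be the history of $(X_v)_{v\leq u}$. Its likelihood is the same for all $S\subseteq X_u$, so the conditional law of $S$ given $\mathcal F_u$ is $\nu_{X_u}$. Write
\[ a=a(u)\text{ for the marginals of }\nu_{X_u},\qquad b=b(u)\text{ for the marginals of }\mu_{X_u}. \]
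With respect to $(\mathcal F_u)$, the vector $a$ is a martingale, and $x$ is deleted at rate $1-a_x$. We regard deleting an absent element as doing nothing.

For $A=A(u)\in\R^n_{\geq0}$, define the \emph{damped} distribution
\[ \pi_u(T):=\frac{1}{\widehat Z_u}\,\mu(T)\,\one[T\subseteq X_u]\prod_{x\in T}e^{-A_x}, \]
where $\widehat Z_u\leq Z_\mu(X_u)$ is the normalizing constant. It is log-concave. Let $q$ and $\Gamma$ be its marginal vector and covariance matrix. The threshold of an element $x$ is
\[ s_x(u):=2\alpha\exp\Big(\int_0^u\big(1-a_x(v)+16r\alpha_v\big)\,dv\Big), \]
and the damping evolves by
\[ A(0)=0,\qquad\frac{dA_x}{du}=\phi_x:=(q_x/s_x)^r. \]
Between deletions this is an ordinary differential equation with a smooth, bounded right-hand side. So $A$ is well defined and adapted. Our potential function and stopping time are
\[ \Phi:=\sum_xq_x\phi_x,\qquad\tau:=\min\big\{U,\ \inf\{u:\Phi_u\geq\alpha2^r\}\big\}. \]
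Initially $\Phi_0\leq k2^{-r}\leq\alpha\eta$. Between deletions, $\log\widehat Z_u$ has derivative $-\Phi$.

Let $B_x(u):=\int_0^ua_x(v)\,dv$. Since $e^{16r\theta}\leq2$, we have $2\alpha\leq s_x\leq4\alpha_ue^{-B_x}$. If $q_x\geq2s_x$, then $\Phi\geq4\alpha2^r$. Hence
\begin{equation}\label{eq:cap}
q_x\leq8\alpha_ue^{-B_x}\leq8\theta\qquad\text{for all $x$ and all }u<\tau.
\end{equation}
Deleting $x$ conditions $\pi_u$ on avoiding $x$, which changes $q$ by $-\Gamma e_x/(1-q_x)$. For $y\neq x$ with $q_y>0$, this multiplies $q_y$ by $1+\delta_{xy}$, where
\begin{equation}\label{eq:jump}
\delta_{xy}:=\frac{-\Gamma_{xy}}{q_y(1-q_x)},\qquad|\delta_{xy}|\leq\frac1r,\qquad\sum_{x\neq y}\delta_{xy}^2\leq9\alpha_u.
\end{equation}
The two bounds follow from Lemma~\ref{lem:cov} and \eqref{eq:cap}, and hold for every deletion up to and including time $\tau$. In particular, $q_x(\tau)\leq16\theta$. A coordinate with $q_y=0$ has $a_y=b_y=q_y=0$ from then on, and can be ignored.

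Every process $Y$ below is bounded, has at most $n$ jumps, and is smooth between jumps. Its \emph{drift} is
\[ \Dr Y:=\frac{dY}{du}+\sum_{x:\,a_x<1}(1-a_x)\,\Delta_xY, \]
where $\Delta_xY$ is the change caused by deleting $x$. By Dynkin's formula, $Y_{u\wedge\tau}-\int_0^{u\wedge\tau}\Dr Y\,dv$ is a martingale. All drifts are computed at times $u<\tau$. Define
\[ \beta_x:=\frac{a_x-q_x}{1-q_x}\in[-1,1],\qquad\text{so that}\qquad1-a_x=(1-q_x)(1-\beta_x). \]
Since $dq/du=-\Gamma\phi$ and $\Gamma\one=0$, we get
\begin{equation}\label{eq:driftq}
\Dr q=-\Gamma\phi-\Gamma(\one-\beta)=\Gamma(\beta-\phi).
\end{equation}
Thus $\beta$ is the push that $\nu$ exerts on the marginals, and $\phi$ is our response. We measure them by
\[ W:=\sum_xq_x\beta_x^2,\qquad V:=(\beta-\phi)^\top\Gamma(\beta-\phi),\qquad w:=\E\int_0^\tau\frac{W}{\alpha_u}\,du. \]
We call $w$ the \emph{energy}. By \eqref{eq:cap}, it satisfies the crude bound $w\leq8nr$.

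\subsection{Keeping the Marginals Small}

\begin{lemma}\label{lem:potential}
We have $\Prob[\tau<U]\leq n^{-16}$, and
\[ \E\int_0^\tau\frac{\Phi}{\alpha_u}\,du\leq rw+\eta,\qquad\E\int_0^\tau\frac{V}{\alpha_u}\,du\leq w+\eta. \]
\end{lemma}
\begin{proof}
Write $\Phi=\sum_y\Phi_y$ with $\Phi_y=q_y^{r+1}/s_y^r$. Split each jump of $\Phi_y$ into its first-order part in $q_y$ and a remainder. The drift of $\Phi$ then has four contributions.
\begin{enumerate}
\item The terms of first order in $q$ give $(r+1)\phi^\top\Gamma(\beta-\phi)$, by \eqref{eq:driftq}.
\item The growth of $s_y$ gives $-r(1-a_y+16r\alpha_u)\Phi_y$.
\item Deleting $y$ sends $q_y$ to $0$. The remainder is $-\Phi_y+(r+1)\Phi_y$, which contributes $r(1-a_y)\Phi_y$.
\item Deleting $x\neq y$ has remainder $\big((1+\delta_{xy})^{r+1}-1-(r+1)\delta_{xy}\big)\Phi_y$. By Taylor's theorem and \eqref{eq:jump}, this is at most $\frac e2r^2\delta_{xy}^2\Phi_y$. The rates are at most $1$, so the total over $x$ is at most $16r^2\alpha_u\Phi_y$.
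\end{enumerate}
The last three contributions have nonpositive sum. Since $0\preceq\Gamma\preceq\diag(q)$,
\[ \Dr\Phi\leq(r+1)\phi^\top\Gamma(\beta-\phi)=\frac{r+1}2\big(\beta^\top\Gamma\beta-\phi^\top\Gamma\phi-V\big)\leq\frac{r+1}2(W-V). \]
Now $\Dr(\Phi/\alpha_u)=(\Dr\Phi-\Phi)/\alpha_u$, so Dynkin's formula gives
\[ \E\frac{\Phi_\tau}{\alpha_\tau}+\E\int_0^\tau\frac{\Phi+\frac{r+1}2V}{\alpha_u}\,du\leq\eta+\frac{r+1}2w. \]
Both integral bounds follow. The right-hand side is at most $9nr^2$. On $\{\tau<U\}$ we have $\Phi_\tau/\alpha_\tau\geq\alpha2^r\geq n^{19}$, so Markov's inequality bounds $\Prob[\tau<U]$.
\end{proof}

\subsection{The Cost of Damping}

We compare the damped and undamped distributions through
\[ G_u:=\log\big(Z_\mu(X_u)/\widehat Z_u\big)\geq0. \]
We have $\KL{\pi_u}{\mu_{X_u}}=G_u-\langle A,q\rangle\leq G_u$, so Lemma~\ref{lem:hel} gives
\begin{equation}\label{eq:helG}
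\Hel(q,b)\leq G.
\end{equation}
The next proof shows that, apart from error terms, $G$ grows at nearly the same exponential rate as $\alpha_u$. It is important here that the constant in \eqref{eq:helG} is exactly $1$.

\begin{lemma}\label{lem:gap}
We have $\E G_\tau\leq6\theta(rw+\eta)$.
\end{lemma}
\begin{proof}
Using $\log v\leq v-1$ and $\sum_xb_x=\sum_xq_x$,
\[ \Dr G=\Phi+\sum_x(1-a_x)\log\frac{1-b_x}{1-q_x}\leq\Phi+\sum_x(1-\beta_x)(q_x-b_x)=\Phi+\sum_x\beta_x(b_x-q_x). \]
Terms with $a_x=1$, which include all those with $b_x=1$, are zero in the first two sums. Put $d_x=\sqrt{b_x}-\sqrt{q_x}$. Since $\beta_x\leq1$,
\[ \beta_x(b_x-q_x)=\beta_xd_x^2+2\beta_x\sqrt{q_x}\,d_x\leq(1+1/r)d_x^2+rq_x\beta_x^2. \]
With \eqref{eq:helG}, this gives $\Dr G\leq(1+1/r)G+rW+\Phi$. So $Y_u:=e^{-u/r}G_u/\alpha_u$ starts at $0$ and has drift at most $(rW+\Phi)/\alpha_u$. By Lemma~\ref{lem:potential}, $\E Y_\tau\leq2rw+\eta$. Finally $G_\tau\leq e\theta Y_\tau$, because $\tau\leq r$.
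\end{proof}

\subsection{Bounding the Energy}

Let $H_u:=\Hel(a(u),q(u))$ and $h:=\E H_\tau$. We show that this final value controls the whole process.

\begin{lemma}\label{lem:energy}
We have $w\leq260h+\eta$, and $\E H_{u\wedge\tau}\leq3h+\eta$ for every $u\in[0,U]$.
\end{lemma}
\begin{proof}
We first show that $H$ is nearly a submartingale. At the current state let $z_x=\sqrt{a_x/q_x}$. If $z_x>0$, then for all $a',q'\geq0$,
\[ (\sqrt{a'}-\sqrt{q'})^2\geq(1-1/z_x)a'+(1-z_x)q', \]
with equality at $(a_x,q_x)$. If $z_x=0$, then $a_x$ remains $0$ and the term of $H$ is simply $q_x$. The vector $a$ has drift zero. By \eqref{eq:driftq}, Cauchy--Schwarz, and $\Gamma\preceq\diag(q)$,
\[ \Dr H\geq(\one-z)^\top\Gamma(\beta-\phi)\geq-\sqrt{HV}\geq-\frac{\alpha_u}{2\theta}H-\frac{\theta}{2\alpha_u}V. \]
Hence $e^{\alpha_u/(2\theta)}H_u$ has drift at least $-\theta V/\alpha_u$. The multiplier lies in $[1,2]$, so Lemma~\ref{lem:potential} gives
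\begin{equation}\label{eq:monotone}
\E H_{u\wedge\tau}\leq2h+\theta(w+\eta).
\end{equation}

Next we bound $w$. Before time $\tau$ we have $q_x\leq8\theta$ and $\beta_x^2\leq2(a_x-q_x)^2$. If $a_x\leq128\theta$, then $(\sqrt{a_x}+\sqrt{q_x})^2\leq200\theta$. Otherwise $(a_x-q_x)^2\leq a_x^2\leq2a_x(a_x-64\theta)$. Writing $R_x:=\max\{a_x-64\theta,0\}$, in both cases
\[ \beta_x^2\leq400\theta(\sqrt{a_x}-\sqrt{q_x})^2+4a_xR_x. \]
By \eqref{eq:cap},
\begin{equation}\label{eq:W}
\frac{W}{\alpha_u}\leq3200\theta H+32\sum_xe^{-B_x}a_xR_x.
\end{equation}
Each $R_x$ is a submartingale, so $R_x(u)\leq\E[R_x(\tau)\mid\mathcal F_u]$ on $\{u<\tau\}$. On every path, $\int_0^\tau e^{-B_x}a_x\,du=1-e^{-B_x(\tau)}\leq1$. Therefore
\[ \E\int_0^\tau e^{-B_x}a_xR_x\,du\leq\E\Big[R_x(\tau)\int_0^\tau e^{-B_x}a_x\,du\Big]\leq\E R_x(\tau). \]
If $R_x(\tau)>0$, then $q_x(\tau)\leq16\theta\leq a_x(\tau)/4$, and so $R_x\leq a_x\leq4(\sqrt{a_x}-\sqrt{q_x})^2$ at time $\tau$. Thus $\sum_x\E R_x(\tau)\leq4h$.

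Integrate \eqref{eq:W}, using \eqref{eq:monotone} and $3200\theta U\leq1$. This gives $w\leq130h+\theta(w+\eta)$, and hence $w\leq260h+\eta$. Substituting into \eqref{eq:monotone} proves the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
(i) Each deletion up to time $\tau$ multiplies $\widehat Z$ by $1-q_x\geq1/e$. So
\[ -\log Z_\mu(X_\tau)\leq-\log\widehat Z_\tau\leq n+\int_0^\tau\Phi\,du. \]
By Lemma~\ref{lem:potential}, the integral has expectation at most $9nr^2$, and $\tau=U$ with probability at least $1-n^{-16}$. Markov's inequality gives (i).

(ii) Let $D_u:=\KL{\nu_{X_u}}{\mu_{X_u}}$. By Lemma~\ref{lem:hel} and \eqref{eq:helG},
\[ H\leq2\Hel(a,b)+2\Hel(b,q)\leq2D+2G. \]
Since $\theta r=10^{-4}$, Lemmas~\ref{lem:gap} and~\ref{lem:energy} give $\E G_\tau\leq(h+\eta)/6$. Hence $h\leq2\E D_\tau+(h+\eta)/3$, so
\begin{equation}\label{eq:hD}
h\leq3\E D_\tau+\eta.
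\end{equation}

It remains to bound the relative entropy lost up to time $\tau$. Put $L_u:=\log(Z_\nu(X_u)/\widehat Z_u)$, so $L_0=0$. The conditional law of $S$ given $\mathcal F_\tau$ is $\nu_{X_\tau}$, and therefore
\[ \KL{\nu}{\mu}-\E D_\tau=\E\log\frac{Z_\nu(X_\tau)}{Z_\mu(X_\tau)}\leq\E L_\tau. \]
We have $\log(1-\beta_x)\leq-\beta_x$ and $\sum_x(1-q_x)\beta_x=0$, so
\[ \Dr L=\Phi+\sum_x(1-q_x)(1-\beta_x)\log(1-\beta_x)\leq\Phi+\sum_x\frac{(a_x-q_x)^2}{1-q_x}\leq\Phi+2H. \]
The last step uses $(\sqrt{a_x}+\sqrt{q_x})^2\leq2(1-q_x)$, which follows from \eqref{eq:cap}. By Lemmas~\ref{lem:potential} and~\ref{lem:energy},
\[ \E L_\tau\leq\theta(rw+\eta)+2U(3h+\eta)=O(r)\cdot(h+\eta). \]
Together with \eqref{eq:hD}, this shows
\begin{equation}\label{eq:stopped}
\KL{\nu}{\mu}\leq O(r)\cdot(\E D_\tau+\eta).
\end{equation}

Finally we replace $\tau$ by $U$. Since $\mu_{X_\tau}(S)\geq\mu(S)$, we have $D_\tau\leq\E[\log(1/\mu(S))\mid\mathcal F_\tau]$. There are at most $2^n$ sets and $\nu\leq e^{n^3}\mu$, so
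\[ \Prob\big[\log(1/\mu(S))>n^3+n+v\big]\leq e^{-v}\qquad\text{for all }v\geq0. \]
Thus $\log(1/\mu(S))$ has $L^2$ norm at most $2n^3$. By Cauchy--Schwarz,
\[ \E D_\tau\leq\E D_U+2n^3\sqrt{\Prob[\tau<U]}\leq\E D_U+2n^{-5}. \]
Substituting into \eqref{eq:stopped} proves (ii).
\end{proof}

\section{Hierarchical Sampling}\label{sec:hierarchical}

As in \cite{AD20}, we implement each step of $\Mc^t_{\mu,p}$ by an inner walk for $\mu_{\sigma,p}$, started at the positions of the current set. Take $t=\lceil CK\log K\rceil$, and take $m=O(\log^2K\log(1/\epsilon))$ outer steps, so that the exact chain is within $\epsilon/2$ of $\mu$. Run each inner walk to accuracy $\delta=\epsilon/(2m)$. By a union bound, the output is within $\epsilon$ of $\mu$. Note that $\log(t/\delta)=O(\log(K/\epsilon))$.

\begin{proof}[Proof of the query bound in Theorem~\ref{thm:main}]
Use the down-up walk as the inner walk. By Theorem~\ref{thm:downup} it needs $O(k\log(k/\delta))$ steps, and each step evaluates $\mu$ at most $t+1$ times. The total is $O(mtk\log(K/\epsilon))=O(kK\log^5(K/\epsilon))$.
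\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matroid}]
Call a set of indices independent if its entries in $\sigma$ are distinct and independent. This defines a matroid of rank $k$ on $[t+k]$. For $I\sim\mu_{\sigma,p}$, the complement of $I$ is a random basis of the dual matroid, which has rank $t$, with element weights $v_j=p(\sigma_j)/\lambda_{\sigma_j}$. This distribution is log-concave \cite{AOV18}, so its down-up walk mixes in $O(t\log(t/\delta))$ steps.

In terms of $I$, a step adds a uniformly random $j\notin I$. It then removes an index $i$ from the unique circuit of $I\cup\{j\}$, with probability proportional to $v_i$. We find $i$ by binary search, as is done for matroid intersection \cite{CLSSW19}. Sort $I\cup\{j\}$ in increasing order of independent exponential variables with rates $v_i$. The first element of the circuit in this order has the required law. Removing a prefix leaves an independent set exactly when the prefix meets the circuit, so $\lceil\log_2(k+1)\rceil$ queries locate this element. The total is $O(mt\log(K/\epsilon)\log(k+1))=O(K\log^6(K/\epsilon))$.
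\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Logarithm Is Necessary}

We construct a distribution in which the sample misses about $\sqrt k$ elements of a fixed set, and this number fluctuates by about $\sqrt k$ as well. Unless $t$ is of order $K\log k$, many of the missing elements are also absent from $\sigma$. Their count then nearly determines how many elements the next sample misses.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $n=3k/2$ and $Q=[k/2]$, and define
\[ \mu(S)\propto c_{|S\cap Q|},\qquad c_j:=\binom{k/2}{j}^{-1}. \]
We check the criterion of Theorem~\ref{thm:criterion}. Let $|J|=k-2$ and $|J\cap Q|=j$. The complement of $J$ has two blocks: $d=k/2-j$ elements in $Q$, and $j+2$ elements outside $Q$. A vector that is supported on one block and sums to zero is an eigenvector with negative eigenvalue. If $d\geq2$, the matrix acts on vectors that are constant on each block as
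\[ \begin{pmatrix}(d-1)c_{j+2}&(j+2)c_{j+1}\\ d\,c_{j+1}&(j+1)c_j\end{pmatrix}. \]
The determinant is zero, because $d\,c_{j+1}=(j+1)c_j$ and $(d-1)c_{j+2}=(j+2)c_{j+1}$. If $d=1$, the upper left entry is zero and the determinant is negative. If $d=0$, there is only one block. In each case there is at most one positive eigenvalue, so $\mu$ is log-concave.

Set $p(i)=\Prob_{S\sim\mu}[i\in S]/K$. If $K>k$, put the remaining mass on one new element that lies in no set of the support. By symmetry, $p$ takes a single value $p_0\leq1/K$ on $Q$.

Let $F(S):=|Q\setminus S|$. Under $\mu$ we have $\Prob[F=f]\propto\binom{k}{k/2-f}$ for $0\leq f\leq k/2$. So $F$ is a centered $\mathrm{Binomial}(k,1/2)$ variable conditioned to be nonnegative. Hence $\E F\leq\sqrt k$, and $\operatorname{Var}F=\Omega(k)$ by the central limit theorem.

Take one step $S_0\to\sigma\to S_1$ from $S_0\sim\mu$, and let $Y$ be the number of elements of $Q$ absent from $\sigma$. Given $S_0$, each element of $Q\setminus S_0$ is absent with probability $\kappa:=(1-p_0)^t\geq4^{-t/K}$. These events are pairwise negatively correlated, since $(1-2p_0)^t\leq\kappa^2$. So $Y$ has conditional mean $\kappa F(S_0)$ and conditional variance at most $\kappa F(S_0)$. The sets $S_0,S_1$ are i.i.d.\ given $\sigma$, and $Y$ is a function of $\sigma$. Therefore
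\[ \tfrac12\E\big(F(S_0)-F(S_1)\big)^2=\E\operatorname{Var}\big(F(S_0)\mid\sigma\big)\leq\E\big(F(S_0)-Y/\kappa\big)^2\leq\sqrt k/\kappa. \]
Dividing by $\operatorname{Var}F$ shows that the spectral gap is $O(4^{t/K}/\sqrt k)$. Since the mixing time is also at least $1$, the theorem follows.
\end{proof}

\subsection{Query Complexity}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
Let $m=\lfloor2K\rfloor-k$, so $m\geq\max\{k,K-1\}$. The ground set consists of $S_0=[k]$ and $m$ further elements $1',\dots,m'$. Draw a uniformly random permutation $\omega$ of $[m]$. Make $i$ parallel to $\omega(i)'$ for each $i\in[k]$, and make the other primed elements loops. The bases of this partition matroid are the sets $(S_0\setminus I)\cup\omega(I)'$ with $I\subseteq[k]$. All marginals are at most $1/2$, so the uniform distribution is a $K$-overestimate. An evaluation amounts to choosing $I\subseteq[k]$ and $J\subseteq[m]$ and asking whether $\omega(I)=J$.

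Say that the algorithm \emph{succeeds} if it outputs a basis with $k/4\leq|I|\leq3k/4$. For large $k$, a correct algorithm succeeds with probability at least $1/2$. Fixing its randomness, including the samples from $p$, gives a deterministic algorithm that succeeds with probability at least $1/2$ over $\omega$. Suppose it makes at most $T$ queries.

Consider the partition of $[m]$ generated by the sets $I$ of the queries answered positively so far. The image of each part under $\omega$ is known. We may assume that the algorithm never queries a union of parts, since it knows the answer. Then every positive answer increases the number of parts. An execution is determined by the positions of its positive answers, so at most $\binom Tj$ executions have $j$ of them.

Fix such an execution whose output has $k/4\leq|I|\leq3k/4$, and refine its final partition by this $I$. Let $c_0\geq c_1\geq\dots\geq c_s$ be the sizes of the parts. Then $s\geq j$ and $v:=m-c_0\geq k/4$, and $c_i\leq m/2$ for $i\geq1$. All permutations that produce this execution and make it succeed have the same image on each part. Their total probability is therefore at most $\prod_{i=0}^sc_i!/m!$. Using $m!/c_0!\geq(m!)^{v/m}\geq(m/e)^v$ and $c!\leq e\sqrt c\,(c/e)^c$, this is at most
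\[ \prod_{i=1}^se\sqrt{c_i}\Big(\frac{c_i}m\Big)^{c_i}\leq\prod_{i=1}^s\frac{2e\,c_i^{3/2}2^{-c_i}}m\leq\prod_{i=1}^s\frac{11}m\,2^{-c_i/2}\leq\Big(\frac{11}m\Big)^j2^{-k/8}. \]
Summing over executions gives $1/2\leq(1+11/m)^T2^{-k/8}$. Hence $T=\Omega(km)=\Omega(kK)$.
\end{proof}

The same instance gives the lower bound mentioned after Corollary~\ref{cor:matroid}. With $T$ independence queries there are at most $2^T$ executions. The probability that a given one occurs and succeeds is at most $1/\binom m{|I|}\leq2^{-k/4}$, so $T\geq k/4-1$.

\end{document}
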